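\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Hyperchaotic attractors and arbitrary internal dynamics of solitons pinned by finite-width inhomogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous treatment of the chaotic motion of a damped $\phi^4$ kink pinned by a finite-width impurity and a sign-changing external field. We work with the complete field equation on the line, radiation included. For a single-frequency force we prove that horseshoes exist near the pitchfork bifurcation of the kink, above an explicit threshold. We then consider any linearly stable kink of the model, with $M$ discrete modes and small damping. We show that a weak time-periodic force, confined to an arbitrarily short interval, can make these modes reproduce any orientation-preserving diffeomorphism of $\R^M$ on a ball, to any accuracy in the $C^1$ norm. As a consequence the kink has robust chaotic attractors, and every solution in an open set has exactly $\max(1,M-2)$ positive Lyapunov exponents. This number grows linearly with the width of the impurity.
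\end{abstract}

\maketitle

\section{Introduction}

A soliton pinned by a defect can change its shape as well as its position. When the defect is as wide as the soliton, many shape modes can take part in the motion. How complicated this motion can become is a basic question for domain walls, fluxons and other kinks in inhomogeneous media.

A convenient setting for this question is the equation
\begin{equation}
\phi_{xx}-\phi_{tt}-\gamma\phi_t+\tfrac12(\phi-\phi^3)=-N(x)\phi-F(x)-G(x,t).
\label{model}
\end{equation}
Gonz\'alez and Ho\l yst \cite{GH} treated the case $N=0$ and showed that a force fitted to one mode can excite it resonantly. Guerrero, Bellor\'{\i}n, Carb\'o and Gonz\'alez \cite{source} added a finite-width impurity for which the kink and its spectrum are known exactly. They found that the number of discrete modes grows with the width. Their simulations showed Duffing-like chaos and a high-dimensional regime, which they called shape chaos and attributed to these modes. The evidence for both regimes was numerical.

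Later work produced kinks with arbitrarily many linear modes \cite{many}. The closest analytical study of chaos that we know is that of Rothos \cite{Rothos1}. It gives Melnikov criteria for driven $\phi^4$ kinks, and it is confined to reductions with one or two collective coordinates. A companion paper treats the field equation and obtains periodic solutions on a bounded domain \cite{Rothos2}.

More is known for other equations. Holmes and Marsden \cite{HM} and Berti and Carminati \cite{BC} proved homoclinic chaos for beam and sine-Gordon equations on a bounded interval. Such chaotic sets need not attract. Strange attractors with one unstable direction exist in kicked parabolic equations \cite{LWY}, and a Smale--Williams attractor was found numerically in a parametrically pumped wave equation \cite{IKK}. High-dimensional dynamics has been obtained by Pol\'a\v{c}ik's method of realizing vector fields on neutral modes \cite{Polacik,waves}, and by Turaev and Zelik for abstract damped wave equations \cite{TZ}. In those constructions the equation itself is designed for the purpose.

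In this paper we prove that both Duffing-like chaos and shape chaos occur in Eq.~(\ref{model}), without truncation. The main result is that a weak additive force $G$ can impose essentially arbitrary dynamics on all the discrete modes, while the medium and its nonlinearity stay fixed. It holds for every linearly stable kink of Ref.~\cite{source}, with no nonresonance or genericity assumption. It yields attractors whose number of positive Lyapunov exponents grows linearly with the impurity width. We know of no earlier proof of a chaotic attractor for a Klein--Gordon kink.

The plan is the following. Section II fixes the model. Section III derives the properties of the spectrum that we need. Section IV states the three results and proves them, using a pulse that is constructed in Sec.~V, where the radiation is controlled. Section VI discusses the scope of the results. The Appendices contain two general arguments, on hyperbolic sets and on vector fields.

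\section{The model}

We take $x\in\R$ and the inhomogeneities of Ref.~\cite{source},
\begin{equation}
F(x)=\tfrac12A(A^2-1)\tanh Bx,\qquad N(x)=\tfrac12(4B^2-A^2)\sech^2Bx,
\end{equation}
with $A,B>0$. Thus $F$ is a field that reverses at the origin, and $N$ is an impurity of width $1/B$. For $G=0$ the kink $\phi_k=A\tanh Bx$ is an exact solution. Setting $\phi=\phi_k+\psi$ gives
\begin{equation}
\psi_{tt}+\gamma\psi_t+L\psi+\tfrac32\phi_k\psi^2+\tfrac12\psi^3=G,
\label{psi}
\end{equation}
where
\begin{equation}
L=-\partial_x^2+m^2-\Lambda(\Lambda+1)B^2\sech^2Bx,\qquad m^2=\frac{3A^2-1}{2},\qquad \Lambda(\Lambda+1)=\frac{A^2}{B^2}+2,\quad\Lambda>1.
\end{equation}

The state $Y=(\psi,\psi_t)$ belongs to the energy space $X=H^1(\R)\times L^2(\R)$. We write $\langle\cdot,\cdot\rangle$ for the product in $L^2$. Since $H^1\subset L^\infty$, the nonlinearity is a continuous polynomial map from $H^1$ to $L^2$. Hence the evolution over a finite time is injective and depends smoothly on the data and the parameters.

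For a time-periodic force, $\Pi$ denotes the evolution over one period. We say that an orbit of $\Pi$ has \emph{exactly $k$ positive Lyapunov exponents} if the tangent space is the direct sum of a $k$-dimensional subspace whose nonzero vectors grow exponentially and a subspace whose vectors decay exponentially.

\section{Stability analysis}

The operator $L$ is of P\"oschl--Teller type \cite{LL}. Its continuous spectrum is $[m^2,\infty)$, and its only eigenvalues and normalized eigenfunctions are
\begin{equation}
\Gamma_n=m^2-B^2(\Lambda-n)^2,\qquad f_n=\frac{P_n(\sinh Bx)}{\cosh^\Lambda Bx},\qquad 0\le n<\Lambda,
\label{spec}
\end{equation}
where $P_n$ is a polynomial of degree exactly $n$. There are $M=\lceil\Lambda\rceil\ge2$ discrete modes: the translational mode $f_0>0$ and $M-1$ shape modes. The kink is linearly stable when
\begin{equation}
2\Gamma_0=A^2-1-5B^2+B\sqrt{4A^2+9B^2}=B^2(\Lambda^2+3\Lambda-6)-1>0 .
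\label{stable}
\end{equation}
For $A^2\le1+5B^2$ this is the polynomial condition of Ref.~\cite{source}. For larger $A$ it always holds.

Consider first the critical curve $\Gamma_0=0$. A displacement along $f_0$ deforms the kink at second order by the odd function $u_2$ that solves $Lu_2=-\frac32\phi_kf_0^2$. The resulting cubic coefficient is
\begin{equation}
\kappa=\langle f_0,\,3\phi_kf_0u_2+\tfrac12f_0^3\rangle=\tfrac12\int f_0^4\,dx-2\langle u_2,Lu_2\rangle .
\label{kappadef}
\end{equation}
Put $u_2=f_0s$. Then $(f_0^2s')'=\frac32\phi_kf_0^3=-A(f_0^3)'/(2\Lambda B)$, so that $s'=-Af_0/(2\Lambda B)$. Since $\langle u_2,Lu_2\rangle=\int f_0^2s'^2dx$, we obtain
\begin{equation}
\kappa=\frac12\Big(1-\frac{A^2}{\Lambda^2B^2}\Big)\int f_0^4\,dx=\frac{2-\Lambda}{2\Lambda^2}\int f_0^4\,dx .
\label{kappa}
\end{equation}
On the critical curve $A^2-1=2B^2(2-\Lambda)$. Thus $\kappa>0$, and the bifurcation creates a double well, precisely when $A>1$. This part of the curve is $\Lambda_*<\Lambda<2$, with $\Lambda_*=(\sqrt{33}-3)/2$.

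Consider now a stable kink, and put $\omega_n=\sqrt{\Gamma_n}$. The free oscillations of its discrete modes are
\begin{equation}
\sigma_{a,b}(x,t)=\sum_{n=0}^{M-1}\omega_n^{-1/2}(a_n\cos\omega_nt+b_n\sin\omega_nt)f_n(x),\qquad a,b\in\R^M .
\end{equation}
The square of $\sigma_{a,b}$ involves the products
\begin{equation}
f_lf_je^{\pm i(\omega_l+\omega_j)t}\ \ (l\ge j),\qquad f_lf_je^{\pm i(\omega_l-\omega_j)t}\ \ (l>j),\qquad f_l^2 .
\label{products}
\end{equation}
These are linearly independent on $(-\ell,\ell)\times\R$ for every $\ell>0$, even when the frequencies are resonant.

To see this, note from Eq.~(\ref{spec}) that $\omega_n$ is a positive, strictly increasing and strictly concave function of $n$. Fix $l+j$, with $l\ge j$, and let $l$ increase. The difference $\omega_l-\omega_j$ strictly increases and the sum $\omega_l+\omega_j$ strictly decreases. At the largest $l$ the difference is still below the sum. So products with the same value of $l+j$ have different frequencies. Products with the same frequency therefore contain polynomials $P_lP_j$ of different degrees, which proves the independence.

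We shall use this fact in the following form. For every real $M\times M$ matrix $h$ there is a function $p_h(x,t)$, linear in $h$, such that
\begin{equation}
\overline{\tfrac32\int\phi_k\,p_h\,\sigma_{a,b}^2\,dx}=b\cdot ha\qquad\text{for all }a,b .
\label{ph}
\end{equation}
The bar is the time average, and $p_h$ is a finite trigonometric sum in $t$ with coefficients in $C_c^\infty(-\ell,\ell)$. Indeed, the left side maps such sums linearly to quadratic forms in $(a,b)$. If this map were not onto, a nontrivial combination of the products (\ref{products}) would average to zero against $\phi_kp$ for every such sum $p$. It would then vanish on $(-\ell,\ell)\times\R$, which is impossible.

\section{Chaotic and hyperchaotic solitons}

We first treat a single-frequency force. We then turn to periodic trains of pulses, and finally use them to produce attractors.

\subsection{Scenario of a single-frequency force}

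Let $G=\nu g(x)\cos\omega t$. We fix $\Lambda\in(\Lambda_*,2)$ and approach the critical curve from the double-well side:
\begin{equation}
B^2=\frac{1-2\varepsilon^2}{\Lambda^2+3\Lambda-6},\qquad\Gamma_0=-\varepsilon^2,\qquad\gamma=\varepsilon\delta,\qquad\omega=\varepsilon\Omega,\qquad\nu\langle g,f_0\rangle=\varepsilon^3\mu .
\label{scaling}
\end{equation}
Here $\delta,\Omega>0$. As $\varepsilon\to0$ we require that $g$ stay bounded in $L^2$ and that $\langle g,f_0\rangle$ stay away from zero. Bell-shaped and two-humped profiles such as those of Ref.~\cite{source} qualify. With $\tau=\varepsilon t$, we compare the field with the Duffing equation
\begin{equation}
q''+\delta q'-q+\kappa q^3=\mu\cos\Omega\tau .
\label{duffing}
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{Let $K$ be a compact hyperbolic set of the period map of Eq.~(\ref{duffing}). For all small $\varepsilon$, the map $\Pi$ has a compact invariant set on which it is conjugate to the dynamics on $K$. In particular, fix $\Omega$ and $\mu/\delta$ so that}
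\begin{equation}
\frac{|\nu\langle g,f_0\rangle|\sqrt\kappa}{\gamma|\Gamma_0|}=\frac{|\mu|\sqrt\kappa}{\delta}>\frac{2\sqrt2\,\cosh(\pi\Omega/2)}{3\pi\Omega},
\label{threshold}
\end{equation}
\emph{with $\kappa$ given by Eq.~(\ref{kappa}). If $\delta$ and then $\varepsilon$ are taken small, an iterate of $\Pi$ contains the full shift on two symbols.}\medskip

To prove this, let $P$ be the projection orthogonal to $f_0$. On its range $L$ is positive, uniformly in $\varepsilon$. Define $u_2,u_3,u_4$ in this range by
\[
Lu_2=-\tfrac32\phi_kf_0^2,\qquad Lu_3=-P(3\phi_kf_0u_2+\tfrac12f_0^3),\qquad Lu_4=\varepsilon^{-3}\nu Pg .
\]
We make the time-periodic change of variables
\begin{equation}
\psi=\varepsilon qf_0+\varepsilon^2q^2u_2+\varepsilon^3(q^3u_3+u_4\cos\Omega\tau)+\varepsilon^{5/2}z,\qquad Pz=z .
\end{equation}
The two projections of Eq.~(\ref{psi}) become
\begin{align}
q''+\delta q'-q+\kappa q^3-\mu\cos\Omega\tau&=O(\varepsilon^{1/2}),\label{qeq}\\
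z_{tt}+\gamma z_t+Lz+3\varepsilon qP(\phi_kf_0z)&=O(\varepsilon^{3/2}).\label{zeq}
\end{align}
In the second remainder $q''$ has been eliminated by means of the first equation. The remainders are smooth functions of $(q,q',z,\tau)$, with values in $\R$ and $L^2$. They and their first derivatives obey the stated bounds for $(q,q',z)$ in bounded subsets of $\R^2\times H^1$.

The last term on the left of Eq.~(\ref{zeq}) is as large as the damping, but it varies slowly. We therefore include it in the energy,
\[
{\cal E}=\|z_t+\tfrac\gamma2z\|_{L^2}^2+\langle z,(L+3\varepsilon q\phi_kf_0-\tfrac{\gamma^2}4)z\rangle .
\]
For $w=(z,z_t)$ and $\|w\|^2=\langle z,Lz\rangle+\|z_t\|_{L^2}^2$ we have ${\cal E}=[1+O(\varepsilon)]\|w\|^2$. If $r$ denotes the right side of Eq.~(\ref{zeq}), differentiation gives
\[
\frac{d{\cal E}}{dt}=-\gamma{\cal E}+3\varepsilon^2q'\langle z,\phi_kf_0z\rangle+2\langle z_t+\tfrac\gamma2z,r\rangle ,
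\]
and hence
\begin{equation}
\frac{d\sqrt{\cal E}}{d\tau}\le\Big[-\frac\delta2+O(\varepsilon)\Big]\sqrt{\cal E}+\frac{\|r\|_{L^2}}{\varepsilon}.
\label{energy}
\end{equation}
Start with $v=(q,q')$ in a fixed ball around $K$ and with $\|w\|\le\varepsilon^{1/4}$. By Eqs.~(\ref{qeq}) and (\ref{energy}) and a continuity argument, $v$ stays bounded and $\|w\|\le2\varepsilon^{1/4}$ during one period. At its end, $\|w\|\le e^{-\pi\delta/\Omega}\varepsilon^{1/4}+O(\varepsilon^{1/2})<\varepsilon^{1/4}$.

For a tangent vector $(\tilde v,\tilde w)$, the variation of $z$ obeys Eq.~(\ref{zeq}) with a source of size $O(\varepsilon^{5/4})(|\tilde v|+\|\tilde w\|)$. Its largest term is $-3\varepsilon\tilde qP(\phi_kf_0z)$. So Eq.~(\ref{energy}) applies again. Write $\Pi=(\Pi_1,\Pi_2)$ in the variables $(v,w)$. Gronwall's inequality shows that $\Pi_1$ is $O(\varepsilon^{1/2})$-close in $C^1$ to the Duffing map, and that
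\[
\|\partial_v\Pi_2\|=O(\varepsilon^{1/4}),\qquad\|\partial_w\Pi_2\|\le e^{-\pi\delta/\Omega}+O(\varepsilon^{1/4}).
\]
Appendix A now gives the first assertion.

The second follows from Holmes's analysis of Eq.~(\ref{duffing}) \cite{Holmes,GuH}. On the loops $q=\pm\sqrt{2/\kappa}\,\sech\tau$ the Melnikov function is
\[
-\frac{4\delta}{3\kappa}\pm\mu\sqrt{2/\kappa}\;\pi\Omega\,\sech(\pi\Omega/2)\sin\Omega\tau_0 .
\]
It has simple zeros under condition (\ref{threshold}). For small $\delta$ there are then transverse homoclinic orbits, and the Smale--Birkhoff theorem supplies a hyperbolic horseshoe $K$.

\subsection{Scenario of a train of pulses}

We now let all the discrete modes take part. The kink need not be near a bifurcation.

\medskip\noindent\textbf{Result 2.} \emph{Let $A,B$ satisfy condition (\ref{stable}) and let $\ell>0$. There are constants $\gamma_0,C>0$ and, for each $0<\gamma<\gamma_0$, a splitting $X=E\oplus W$ and a linear isomorphism $R:\R^M\to E$, with}
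\begin{equation}
Rv=\Big(\sum_n v_n\omega_n^{-1/2}f_n,\;0\Big)+o(1)|v|\qquad(\gamma\to0),
\label{R}
\end{equation}
\emph{that have the following property. Let $\Theta$ be any smooth orientation-preserving diffeomorphism of $\R^M$, let ${\cal O}\subset\R^M$ be a closed ball, and let $\eta>0$. For every small $\varepsilon>0$ there is a smooth time-periodic force, with $|G|\le C\gamma$ and $G=0$ for $|x|\ge\ell$, such that in the coordinates $Y=\varepsilon(Rv+w)$, $w\in W$,}
\begin{equation}
\big\|\Pi(v,w)-(\Theta(v),0)\big\|_{C^1({\cal O}\times\{\|w\|\le1\})}\le\eta .
\label{universal}
\end{equation}
\emph{Throughout the period these solutions satisfy $\|Y\|\le C\gamma$.}\medskip

Like the static inhomogeneities in Ref.~\cite{source}, the force is found from an inverse problem. Take smooth functions $p$ and $r$ with compact support in $(-\ell,\ell)\times(0,T)$, and apply the pulse
\begin{equation}
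G=p_{tt}+\gamma p_t+Lp+\tfrac32\phi_kp^2+\tfrac12p^3+r .
\label{force}
\end{equation}
The deviation $\rho=\psi-p$ then obeys
\begin{equation}
\rho_{tt}+\gamma\rho_t+(L+V)\rho+\tfrac32(\phi_k+p)\rho^2+\tfrac12\rho^3=r,\qquad V=3\phi_kp+\tfrac32p^2 .
\label{rho}
\end{equation}
The additive force thus acts as a parametric pump. We have $\rho=\psi$ near $t=0$ and $t=T$, and successive pulses join smoothly. For $r=0$ a pulse maps $Y$ to $JY+{\cal Q}(Y,Y)+O(\|Y\|^3)$, where the linear part $J$ and the quadratic part ${\cal Q}$ depend on $p$.

In Sec.~V we construct, for every small $\gamma$, a duration $T$ and a pump with $\|p\|_{C^2}=O(\gamma)$ that have three properties.
\begin{enumerate}
\item[(i)] There is a $J$-invariant splitting $X=E\oplus W$, where $E$ is the range of a map $R$ as in Eq.~(\ref{R}), such that $J=I$ on $E$ and $\|J\|\le2/3$ on $W$. We write $Y=Rv+w$ and $v=\hat SY$.
\item[(ii)] Every matrix $D$ equals $\hat S\,dJ\,R$, where $dJ$ is the derivative of $J$ along some variation $p_D$ of the pump. Every $c\in\R^M$ is the $v$ component of the linear response at time $T$ to some source $r_c$.
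\item[(iii)] The quadratic vector field $Q(v)=\hat S{\cal Q}(Rv,Rv)$ is not divergence free. Nor is it radial, that is, of the form $(c\cdot v)v$.
\end{enumerate}

Fix such a pump. Apply the pulse defined by $p+\varepsilon p_D$ and $r=\varepsilon^2r_c$ to the state $Y=\varepsilon(Rv+w)$. Taylor's formula gives
\begin{equation}
v\mapsto v+\varepsilon\,[Z(v)+e(v,w)]+O(\varepsilon^2),\qquad w\mapsto Jw+O(\varepsilon),\qquad Z(v)=c+Dv+Q(v).
\label{euler}
\end{equation}
Here $e$ is a polynomial with $e(v,0)=0$, and the error bounds hold in $C^1$ on bounded sets.

Repeat this pulse $\lfloor\tau/\varepsilon\rfloor$ times. Start from $\|w\|\le1$ and from $v$ in a compact set on which the flow of $Z$ exists up to the time $\tau>0$. While $v$ stays bounded, after $i$ pulses we have $\|w\|\le(2/3)^i+O(\varepsilon)$. The total contribution of $e$ is therefore $O(\varepsilon)$. What remains is Euler's scheme for $v'=Z(v)$, so $v$ follows that flow with error $O(\varepsilon)$.

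The same holds for a unit tangent vector $(\tilde v,\tilde w)$. The quantity $|\tilde v|+\|\tilde w\|$ grows at most by a factor $1+O(\varepsilon)$ per pulse and so stays bounded. Consequently $\|\tilde w\|=O((2/3)^i+\varepsilon)$, and $\tilde v$ follows Euler's scheme for the variational equation with total error $O(\varepsilon)$. The map of the whole train thus converges in $C^1$ to $(\Phi^\tau_Z(v),0)$, where $\Phi_Z^\tau$ is the flow of $Z$.

Trains with different $(c,D)$ and the same $\varepsilon$ can be applied in succession, and they approximate the corresponding composition of flows. By property (iii) and Appendix B, a finite composition of this kind is as close as we wish to $\Theta$ in $C^1({\cal O})$. We fix that composition, take $\varepsilon$ small, and repeat the resulting train periodically. This gives Eq.~(\ref{universal}). Only finitely many pairs $(c,D)$ occur, so $G$ and $Y$ are $O(\gamma)+O(\varepsilon)$. Only the second term depends on $\Theta$, and for small $\varepsilon$ it is below $\gamma$. This proves Result 2, given properties (i)--(iii).

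\subsection{Scenario of shape chaos}

It remains to choose $\Theta$. For $k\ge1$, Ding, Liu, Wang and Yao \cite[Theorem 1.4]{DLWY} constructed a compactly supported diffeomorphism of $\R^{k+2}$ with a solenoid attractor derived from any given expanding map of the $k$-torus. We take the map that doubles all $k$ angles. The attractor is hyperbolic, with $k$ unstable directions and positive topological entropy. For $k\le M-2$ we let $\Theta$ be the product of this diffeomorphism with $y\mapsto y/2$ on $\R^{M-k-2}$. For $M=2$ we use an orientation-preserving diffeomorphism of the plane with a Plykin attractor \cite{Plykin,KH}, which is hyperbolic with one unstable direction. Equation (\ref{universal}) and Appendix A then give the following.

\medskip\noindent\textbf{Result 3.} \emph{Let $A,B,\ell,\gamma$ be as in Result 2, and let $1\le k\le\max(1,M-2)$. There is a smooth time-periodic force, with $|G|\le C\gamma$ and $G=0$ for $|x|\ge\ell$, for which $\Pi$ maps a nonempty open subset of $X$ into itself. Every orbit in this subset has exactly $k$ positive Lyapunov exponents. All these orbits converge to a compact invariant set on which $\Pi$ is conjugate to the solenoid or Plykin attractor.}\medskip

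The conditions of Appendix A survive small changes of $\gamma$, and of $G$ at fixed period. No periodic windows therefore appear in the trapping region under such changes.

For $A\ge1$ and $B<A/2$ we have $\Lambda>2$ and $\Gamma_0=\frac12(A^2-1)+B^2(\Lambda-2)>0$. Since $\Lambda>A/B-\frac12$, the attainable number of positive exponents satisfies
\begin{equation}
M-2>\frac AB-\frac52 .
\end{equation}
It grows linearly with the impurity width, although the force acts on a fixed interval. The two impurities simulated in Ref.~\cite{source}, $(A,B)=(1,0.25)$ and $(1.22,0.32)$, both have $M=4$. At small damping each of them supports an attractor with two positive exponents.

\section{Interaction of the pumped soliton with radiative modes}

We now construct the pump and prove properties (i)--(iii). The pump must compensate the damping of $M$ oscillations without amplifying the radiation. Unless stated otherwise, $o(1)$ refers to $\gamma\to0$.

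We use the norm $\|Y\|^2=\langle\psi,L\psi\rangle+\|\psi_t\|_{L^2}^2$, in which the group $U(t)$ of $\psi_{tt}+L\psi=0$ is unitary. Split $X=X_a\oplus X_b\oplus X_c$. Here $X_a$ and $X_b$ consist of the initial data of $\sigma_{a,0}$ and $\sigma_{0,b}$, with coordinates $a$ and $b$. The subspace $X_c$ belongs to the continuous spectrum, and $U_c$ is the restriction of $U$ to it.

The almost periods of a quasiperiodic motion are relatively dense. We can therefore choose $T=T(\gamma)$ so that $\gamma T\to1$ and $e^{i\omega_nT}\to1$ for all $n$. Fix $\beta\in C_c^\infty(0,1)$ with $\int\beta=1$, and take
\begin{equation}
p=\gamma\,\beta(t/T)\,p_h(x,t),
\label{pump}
\end{equation}
with $p_h$ from Eq.~(\ref{ph}).

\subsection{Averaging}

In the linear part of Eq.~(\ref{rho}) put $\rho=e^{-\gamma t/2}\sigma$. Then $\sigma_{tt}+(L+3\phi_kp+\frac32p^2-\frac14\gamma^2)\sigma=0$. The last two terms are $O(\gamma^2)$. They change the evolution over the time $T$ by $O(\gamma)$, so we may omit them. The variable $y=U(-t)(\sigma,\sigma_t)$ then satisfies
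\[
y_t=\gamma\beta(t/T)\,\Xi(t)y,\qquad\Xi(t)=U(-t){\cal C}(t)U(t),\qquad{\cal C}(t)(\sigma,\sigma_t)=(0,-3\phi_kp_h\sigma).
\]
By Rellich's theorem, ${\cal C}(t)$ is a finite trigonometric sum of compact operators on $X$.

The block of $\Xi$ on $X_a\oplus X_b$ is the Hamiltonian field $(\partial_bH,-\partial_aH)$ of $H=\frac32\int\phi_kp_h\sigma_{a,b}^2dx$. It is a trigonometric sum, and by Eq.~(\ref{ph}) its mean is $h\oplus(-h^{\sf T})$.

For the other blocks we use the uniform RAGE estimate \cite{CFKS}: for every compact operator ${\cal C}$,
\begin{equation}
\sup_{Y\in X_c,\ \|Y\|=1}\ \frac1T\int_0^T\|{\cal C}U(t)Y\|^2dt\to0\qquad(T\to\infty).
\label{rage}
\end{equation}
We recall the reason. By approximation it suffices to consider ${\cal C}Y=(Y_1,Y)_XY_2$, with unit vectors $Y_1\in X_c$ and $Y_2$. The quadratic form in Eq.~(\ref{rage}) then has squared Hilbert--Schmidt norm $T^{-2}\iint|(Y_1,U(t-t')Y_1)_X|^2dt\,dt'$. This tends to zero by Wiener's theorem, because the spectral measure of $Y_1$ has no atoms.

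Apply Eq.~(\ref{rage}) and the Cauchy--Schwarz inequality to the coefficients of ${\cal C}(t)$ and to their adjoints. With $\bar\Xi=h\oplus(-h^{\sf T})\oplus0$, we find that
\[
\Delta(t)=\gamma\int_0^t\beta(t'/T)\,[\Xi(t')-\bar\Xi]\,dt'
\]
is $o(1)$ in operator norm, uniformly on $[0,T]$. The variable $\hat y=(I-\Delta)y$ obeys $\hat y_t=[\gamma\beta\bar\Xi+o(\gamma)]\hat y$. Gronwall's inequality therefore gives
\begin{equation}
J=e^{-1/2}\big[e^{h}\oplus e^{-h^{\sf T}}\oplus U_c(T)\big]+o(1)
\label{J}
\end{equation}
in operator norm. The estimate is uniform on bounded sets of complex matrices $h$, and $J$ is holomorphic in $h$. By Cauchy's formula it also holds for the derivatives in $h$.

\subsection{Neutral modes}

Take $h$ near $I/2$, and write $J$ in blocks $J_{ij}$ with respect to $X_a$ and $X_b\oplus X_c$. By Eq.~(\ref{J}), $J_{12}$ and $J_{21}$ are $o(1)$, and $\|J_{22}\|\le e^{-1/2}+o(1)$. Define
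\begin{equation}
R=\begin{pmatrix}I\\(I-J_{22})^{-1}J_{21}\end{pmatrix},\qquad S=\big(I,\ J_{12}(I-J_{22})^{-1}\big),\qquad\Sigma=J_{11}-I+J_{12}(I-J_{22})^{-1}J_{21},
\label{schur}
\end{equation}
and $\hat S=(SR)^{-1}S$. Direct multiplication gives $(J-I)R=\binom{\Sigma}{0}$ and $S(J-I)=(\Sigma,0)$.

As a function of $h$, the matrix $\Sigma$ converges in $C^1$ to $e^{h-I/2}-I$. For small $\gamma$ it thus has a nondegenerate real zero $h=I/2+o(1)$, which we choose. Then $JR=R$ and $SJ=S$. Let $E$ be the range of $R$ and $W$ the kernel of $S$. The subspace $W$ is $o(1)$-close to $X_b\oplus X_c$, and $e^{-1/2}<2/3$. This proves property (i).

Differentiating $\Sigma=S(J-I)R$ at this zero gives $d\Sigma=S\,dJ\,R$. Since the zero is nondegenerate, variations of $h$ produce every matrix $D$. This is the first half of property (ii).

To find the effect of a source we use the adjoint equation $\chi_{tt}-\gamma\chi_t+(L+V)\chi=0$. If $\rho$ solves the linear part of Eq.~(\ref{rho}) with source $r$, then
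\begin{equation}
\frac d{dt}\{\chi,\rho\}=\int\chi r\,dx,\qquad\{\chi,\rho\}=\int(\chi\rho_t-\chi_t\rho+\gamma\chi\rho)\,dx .
\label{pairing}
\end{equation}
Adjoint solutions are $e^{\gamma t}$ times solutions of the homogeneous linear equation. Their evolution over one pulse is therefore
\[
J'=e^{\gamma T}J+O(\gamma)=eI\oplus I\oplus e^{1/2}U_c(T)+o(1).
\]
The Riesz projection around $1$ gives an $M$-dimensional invariant subspace $E'\subset X$, which is $o(1)$-close to $X_b$ and on which $J'=I+o(1)$. For $\chi\in E'$ and $w\in W$, the constant $\{\chi,w\}=\{J'^n\chi,J^nw\}$ tends to zero as $n\to\infty$, so it vanishes. The pairing of $E'$ with $E$ is close to that of $X_b$ with $X_a$ and is nondegenerate. Hence there are $\chi_j\in E'$ with $(\hat SY)_j=\{\chi_j,Y\}$ for all $Y$. From $\hat SJ=\hat S$ we get $J'\chi_j=\chi_j$. By Eq.~(\ref{pairing}), a source $r$ changes $v_j$ by $\iint\chi_jr\,dx\,dt$.

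Let $\rho_v=\sum_jv_j\rho_j$ be the linear solution with initial data $Rv$. For small $\gamma$ the pump (\ref{pump}) vanishes on $0\le t\le2/m$. On this interval
\begin{equation}
\rho_j=\omega_j^{-1/2}f_j\cos\omega_jt+o(1),\qquad\chi_j=-\omega_j^{-1/2}f_j\sin\omega_jt+o(1).
\label{early}
\end{equation}
These estimates hold in $H^1$, and hence uniformly in $x$. In particular the $\chi_j$ are linearly independent on $(-\ell,\ell)\times(0,2/m)$. Every $c$ is thus produced by some source, which completes the proof of property (ii).

\subsection{The quadratic term}

Property (iii) will be obtained by an arbitrarily small change of the pump. We use the fact that the kink has a zero. At that point a change of $p$ affects the quadratic term of Eq.~(\ref{rho}), but to first order it leaves $V$ unchanged.

Let $t_*=1/m$, and let $\rho_*$ and $\chi_*$ be the vectors with components $\rho_j(0,t_*)$ and $\chi_j(0,t_*)$. Since $0<2\omega_jt_*<2$ and $f_0(0)\ne0$, Eq.~(\ref{early}) gives
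\begin{equation}
\rho_*\cdot\chi_*=-\sum_j\frac{f_j(0)^2\sin2\omega_jt_*}{2\omega_j}+o(1)<0 .
\label{sign}
\end{equation}
From now on $\gamma$ is fixed. The definitions (\ref{schur}) and $Q(v)=\hat S{\cal Q}(Rv,Rv)$ make sense for all nearby pumps, whether or not $\Sigma=0$. If ${\cal U}(t,t')$ is the linear propagator of Eq.~(\ref{rho}), Duhamel's formula reads
\begin{equation}
Q(v)=-\hat S\int_0^T{\cal U}(T,t)\big(0,\ \tfrac32(\phi_k+p)\rho_v^2\big)\,dt .
\label{duhamel}
\end{equation}
The quantities ${\cal U}$, $R$, $\hat S$, $\rho_v$ and $\Sigma$ depend on $p$ only through $V$. They are smooth functions of $V\in L^1_tL^2_x$, because $\|V\rho\|_{L^2}\le\|V\|_{L^2}\|\rho\|_{L^\infty}$.

Vary the pump in the direction
\[
p_\zeta=\zeta^{-2}\,\vartheta\big(x/\zeta,\ (t-t_*)/\zeta\big),
\]
where $\vartheta\ge0$ is smooth, has compact support and has integral one. For small $\zeta$ we have $p=0$ and $\phi_k=O(\zeta)$ on the support of $p_\zeta$. The variation of $V$ is thus $3\phi_kp_\zeta$, and its norm in $L^1_tL^2_x$ is $O(\zeta^{1/2})$. Hence $d\Sigma=O(\zeta^{1/2})$. In Eq.~(\ref{duhamel}) only the explicit $p$ contributes in the limit $\zeta\to0$. As $\rho_v$ and $\chi_j$ are continuous in $(x,t)$,
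\begin{equation}
dQ_j(v)=-\tfrac32\iint p_\zeta\,\rho_v^2\,\chi_j\,dx\,dt+O(\zeta^{1/2}),\qquad dQ(v)\to Q_*(v)=-\tfrac32(\rho_*\cdot v)^2\chi_* .
\end{equation}
The divergence of $Q_*$ is $-3(\rho_*\cdot\chi_*)(\rho_*\cdot v)$, which is not identically zero by Eq.~(\ref{sign}). The values of $Q_*$ lie on one line, whereas those of a nonzero radial field span $\R^M$, and $M\ge2$. So $Q_*$ lies in neither of the two linear subspaces excluded in (iii).

By the implicit function theorem there is a curve of pumps $\gamma\beta p_{h(s)}+sp_\zeta$ on which $\Sigma=0$, and $h'(0)=O(\zeta^{1/2})$. The derivative of $Q$ along this curve at $s=0$ tends to $Q_*$ as $\zeta\to0$. Fix $\zeta$ so small that this derivative also lies in neither subspace. Then $Q$ itself lies in neither subspace for all small $s\ne0$. Properties (i) and (ii), Eq.~(\ref{R}) and the bound $\|p\|_{C^2}=O(\gamma)$ persist for small $s$. This completes the construction, and with it the proofs of Results 2 and 3.

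\section{Summary and conclusions}

We have proved that the kink of Ref.~\cite{source} moves chaotically as a solution of the complete field equation. Near the pitchfork bifurcation a single-frequency force produces horseshoes above the threshold (\ref{threshold}). The deformation of the soliton enters this threshold through the exact coefficient (\ref{kappa}).

Throughout the stable region, a weak localized force can make the $M$ discrete modes follow any prescribed orientation-preserving diffeomorphism. Shape chaos then occurs on robust attractors with up to $\max(1,M-2)$ positive Lyapunov exponents. No fixed number of collective coordinates can therefore describe the weakly driven kink for all impurity widths. Two features of the model are responsible. The structure of the P\"oschl--Teller modes lets the pump address every pair of them, and the zero of the kink gives separate control of the nonlinearity.

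The results have definite limits. They concern small damping, and we have not estimated $\gamma_0$ or the admissible $\varepsilon$. They do not certify the particular numerical runs of Ref.~\cite{source}. The horseshoes of Result 1 need not attract. The forces of Results 2 and 3 contain many frequencies and have a long period, and the chaotic part of the motion is small compared with the periodic response. Whether a single-frequency force can produce an attractor with many positive exponents is left open.

\appendix

\section{Persistence of hyperbolic sets}

We adapt the usual shadowing argument \cite{KH} to maps with an additional contracting variable. Let $\Theta$ be a smooth diffeomorphism of $\R^d$. Let $K$ be a compact hyperbolic set with $k$ unstable directions, contained in the interior of a ball ${\cal O}$, and let $\theta<1$. Let ${\cal B}$ be a closed ball around zero, of any radius, in a Banach space. Suppose that $\Pi=(\Pi_1,\Pi_2):{\cal O}\times{\cal B}\to\R^d\times{\rm int}\,{\cal B}$ is injective and $C^1$, with
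\begin{equation}
|\Pi_1-\Theta|,\ \ \|\partial_v\Pi_1-D\Theta\|,\ \ \|\partial_w\Pi_1\|,\ \ \|\partial_v\Pi_2\|\le\eta,\qquad\|\partial_w\Pi_2\|\le\theta .
\label{hyp}
\end{equation}
\emph{If $\eta$ is below a bound that depends only on $\Theta,K,{\cal O},\theta$, then $\Pi$ has a compact invariant set $K'$ on which it is conjugate to $\Theta|_K$. If $K$ is an attractor, it has a neighborhood ${\cal N}$ such that $\Pi$ maps ${\cal N}\times{\cal B}$ into its interior, and every orbit there converges to $K'$ and has exactly $k$ positive Lyapunov exponents.}

Choose adapted norms on the unstable and stable spaces over $K$, with a contraction constant $\lambda\in[\theta,1)$, and choose $\alpha>0$ with $\lambda+\alpha<1$. The box at $y\in K$ consists of the points $(y+u+s_1,w)$, where $u$ is unstable, $s_1$ is stable, $|u|,|s_1|\le r_0$ and $w\in{\cal B}$. Put $s=(s_1,w)$ and use maximum norms. From the box at $y$ to the coordinates at $\Theta(y)$, the map has the form
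\[
(u,s)\mapsto\big(A_yu+g_y(u,s),\ \bar s_y(u,s)\big),\qquad\|A_y^{-1}\|\le\lambda .
\]
Take $r_0$ and then $\eta$ small. By Eq.~(\ref{hyp}), $g_y$ and $\bar s_y$ have Lipschitz constants at most $\alpha$ and $\lambda+\alpha$. Moreover $|g_y|\le\alpha r_0+O(\eta)$, and the first component of $\bar s_y$ is at most $(\lambda+\alpha)r_0+O(\eta)$.

Let $y_n=\Theta^n(y)$, $n\in\mathbb Z$. The orbits of $\Pi$ that stay in the boxes at $y_n$ are the fixed points of
\begin{equation}
(u_n,s_n)_n\mapsto\Big(A_{y_n}^{-1}\big[u_{n+1}-g_{y_n}(u_n,s_n)\big],\ \bar s_{y_{n-1}}(u_{n-1},s_{n-1})\Big)_n .
\label{contraction}
\end{equation}
This map preserves the product of the boxes and contracts the supremum norm by $\lambda+\alpha$. There is thus exactly one such orbit. Call its initial point $H(y)$. Uniqueness gives $\Pi\circ H=H\circ\Theta$. The map $H$ is continuous, because it is the uniform limit of the iterates of (\ref{contraction}) started at zero. If $H(y)=H(y')$, the injectivity of $\Pi$ shows that the two orbits of $\Theta$ stay $O(r_0)$ apart for all $n\in\mathbb Z$. Hyperbolic sets are expansive, so $y=y'$. We set $K'=H(K)$.

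If $K$ is an attractor, it has arbitrarily small compact neighborhoods ${\cal N}$ with $\Theta({\cal N})\subset{\rm int}\,{\cal N}$. For small $\eta$, $\Pi$ maps ${\cal N}\times{\cal B}$ into its interior. The $v$ components of any forward orbit there form a pseudo-orbit of $\Theta$ near $K$. By the shadowing lemma for the locally maximal set $K$, the orbit stays in the boxes along some orbit $y_n$ in $K$.

Let $(\tilde u,\tilde s)$ be a tangent vector, or the difference of two points in one box. The Lipschitz bounds show that the cone $|\tilde u|\ge\|\tilde s\|$ is invariant, and that inside it $|\tilde u|$ grows at least by the factor $\lambda^{-1}-\alpha>1$ at each step. Outside it, $\|\tilde s\|$ shrinks at least by the factor $\lambda+\alpha$. A bounded forward sequence of such vectors therefore decays exponentially. Applied to the difference between our orbit and $H(y_n)$, this proves convergence to $K'$.

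The tangent vectors with $\tilde s_0=0$ form a $k$-dimensional subspace that grows exponentially. For each $\tilde s_0$, the linearization of (\ref{contraction}) on $n\ge0$ is again a contraction, and it gives a unique $\tilde u_0$ with a bounded tangent orbit. These vectors form a complementary subspace that decays exponentially.

\section{Generation of arbitrary maps}

Let $M\ge2$, and let $Q$ be a homogeneous quadratic vector field on $\R^M$ that is neither divergence free nor radial. Call a smooth map on an open set \emph{attainable} if, on each compact subset, it is a $C^1$ limit of finite compositions of forward flows of the fields $c+Dv+Q(v)$. We show that \emph{every smooth orientation-preserving diffeomorphism of $\R^M$ is attainable}. The method is familiar from Anders\'en--Lempert theory \cite{AL} and from geometric and quantum control \cite{AC,LB}.

Compositions and local $C^1$ limits of attainable maps are attainable. Let ${\cal V}$ be the set of polynomial fields whose forward flows are attainable. It is closed under positive multiples and under limits of bounded degree. By the Lie--Trotter formula it is closed under sums. By the commutator formula for flows, ${\cal V}_0={\cal V}\cap(-{\cal V})$ is a Lie algebra. Both formulas converge locally in $C^1$, as one sees by applying them to the variational equations.

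Every affine field belongs to ${\cal V}_0$, since $c+Dv$ is the limit of $s\,(c/s+Dv/s+Q)$ as $s\downarrow0$. All affine maps with positive determinant are therefore attainable, and ${\cal V}$ is invariant under conjugation by $GL^+(M,\R)$.

Next, sum the conjugates of $Q$ over the finite group of signed permutation matrices with determinant one. Each monomial field $v_iv_j\partial_l$ is sent to its negative by some element of this group. If $i,j,l$ are distinct, a quarter turn in the $(i,j)$ plane does this. Otherwise a half turn in a coordinate plane containing the indices does it. The sum is invariant, so it vanishes. Thus $-Q$ is a sum of conjugates of $Q$, and $Q\in{\cal V}_0$.

Under $SL(M,\R)$ the homogeneous quadratic fields split into two inequivalent irreducible subspaces, the divergence-free fields and the radial fields \cite{FH}. These are the only proper nonzero invariant subspaces, and $Q$ lies in neither. Hence ${\cal V}_0$ contains all quadratic fields.

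For a multi-index $n$ and $i\ne j$ we have
\begin{gather*}
[v_j^2\partial_j,\,v^n\partial_j]=(n_j-2)\,v_jv^n\partial_j,\qquad[v_iv_j\partial_j,\,v^n\partial_j]=(n_j-1)\,v_iv^n\partial_j,\\
[v_j^2\partial_i,\,v_iv_j\partial_j]=v_j^3\partial_j-2v_iv_j^2\partial_i .
\end{gather*}
Consider a monomial field along $\partial_j$ of degree at least three. The first identity produces it from the preceding degree, unless the power of $v_j$ is $0$ or $3$. The second covers those cases, except for $v_j^3\partial_j$, which then follows from the third. By induction ${\cal V}_0$ contains every polynomial field.

Finally, given $\Theta$, put $\Theta_s(v)=[\Theta(sv)-\Theta(0)]/s$. This is a smooth path of diffeomorphisms from $D\Theta(0)\in GL^+(M,\R)$ at $s=0$ to $\Theta-\Theta(0)$ at $s=1$. It is generated by the smooth field $(\partial_s\Theta_s)\circ\Theta_s^{-1}$. On any ball this field can be approximated in $C^1$, uniformly in $s$, by polynomial fields that are piecewise constant in $s$. The flows of these fields are attainable, and therefore so is $\Theta$.

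\end{document}
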